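\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\ad}{\operatorname{ad}}

\title{Global and Quadratic Convergence of Cyclic Jacobi Methods in Symmetric Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every semisimple orthogonal symmetric Lie algebra, and in particular every compact semisimple Lie algebra, admits a globally convergent cyclic Jacobi method. It suffices to process the roots in a convex order. Each sweep then reduces the off-diagonal norm by a fixed factor. If the diagonal is sorted between sweeps, the convergence is ultimately quadratic, whatever the multiplicities of the eigenvalues. For symmetric matrices this extends the theorem of Forsythe and Henrici to all pivot orderings given by sorting networks, including orderings which are not generalized serial.
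\end{abstract}

\section{Introduction}

\subsection{Motivation}

Jacobi's method diagonalizes a symmetric matrix by plane rotations, each of which annihilates one off-diagonal entry, the pivot. Convergence is easy to prove if the pivot is always a largest entry. In practice one avoids this search and visits the entries in a fixed order, sweep after sweep. Since later rotations refill earlier entries, a large entry might then escape the pivot forever. For which orderings does such a cyclic method converge from every starting point, and how fast?

For symmetric and Hermitian matrices these questions have a long history. Forsythe and Henrici~\cite{FH} proved global convergence for the orderings by rows and by columns, and Henrici and Zimmermann~\cite{HZ} gave a rate. Further convergent orderings were found in~\cite{Hansen,Nazareth,LP,SS}. Hari and Begovi\'c Kova\v{c} introduced the large class of generalized serial orderings~\cite{HB} and treated all orderings of $4\times4$ matrices~\cite{BH}. Quadratic convergence of the serial methods for multiple eigenvalues is proved in~\cite{Hari}, provided that diagonal entries with the same limit are adjacent.

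The method itself makes sense in any semisimple orthogonal symmetric Lie algebra $\mf g=\mf k\oplus\mf p$. A compact group $K$ acts on $\mf p$, a maximal Abelian subspace $\mf a\subseteq\mf p$ replaces the diagonal matrices, and the roots label the off-diagonal entries. This covers eigenvalue and singular value decompositions over the reals, the complex numbers and the quaternions, as well as several structured problems; see~\cite{KlThesis} and~\cite[Table~3]{MDES}. Wildberger~\cite{Wildberger} proved global convergence of the largest-pivot method in compact Lie algebras. Cyclic methods were introduced for compact Lie algebras by Kleinsteuber, Helmke and H\"uper~\cite{KHH}, and in general by Kleinsteuber~\cite{KlThesis,Kl}. They prove local quadratic convergence. To our knowledge, global convergence of cyclic methods is known only for particular classes of matrices, by arguments which follow individual rows and columns. This leaves the following question.

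\begin{quote}
\emph{Does every semisimple orthogonal symmetric Lie algebra admit an ordering of its roots for which the cyclic Jacobi method converges globally?}
\end{quote}

We show that it does. Follow a generic path in $\mf a$ from a Weyl chamber to the opposite chamber which crosses every wall once, and process the roots in the order of crossing. These are the \emph{convex} orderings, and each of them works. We make no claim about arbitrary orderings. The result is already new in the following case, which serves as our running example.

\begin{example}[Symmetric eigenvalue problem]\label{ex:sym}
For $\mf g=\mf{sl}(n,\R)$ the space $\mf p$ consists of the traceless symmetric matrices, and the walls correspond to the pairs $i<j$. Reverse the list $1,2,\dots,n$ by $\binom n2$ exchanges of neighbors, and record the pair of numbers exchanged at each step. Such a sequence is called a sorting network, and these are exactly the convex orderings. Moving $1$ to the end, then $2$, and so on, gives the ordering by rows. Let $\off(X)$ be the Frobenius norm of the off-diagonal part of $X$. We will see that, for every sorting network, a sweep $X\mapsto X'$ with rotation angles $|\vartheta_{ij}|<\pi/2$ satisfies
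\begin{equation}\label{eq:matrix}
\off(X')^2\le\Big(1-\prod_{i<j}(\cos\vartheta_{ij})^{2(j-i-1)}\Big)\off(X)^2 .
\end{equation}
\end{example}

\begin{example}[Restriction of the angles]
As observed in~\cite{FH}, the angles have to be restricted. Let $X$ be the symmetric $3\times3$ matrix whose only non-zero entries are $X_{13}=X_{31}=1$, use the ordering $12,13,23$, and always rotate by $\pi/2$. Every pivot is zero before and after its rotation, and a sweep returns $\pm X$.
\end{example}

\subsection{Outline}

In Section~\ref{sec:steps} we define the method and reduce global convergence to the injectivity of a linear map which records the pivots of one sweep, see Proposition~\ref{prop:contracting}.

In Section~\ref{sec:global} we lift the off-diagonal part to a nilpotent subalgebra which moves with the Weyl chamber. For a convex ordering this makes the pivot map triangular. We obtain global convergence in Theorem~\ref{thm:global}, with an explicit rate if the root system is reduced.

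In Section~\ref{sec:quadratic} the same lift yields quadratic convergence at every limit point in the initial closed chamber, regular or not. This is Theorem~\ref{thm:quadratic}.

In Section~\ref{sec:orderings} we give explicit orderings and extend global convergence to a larger class, see Theorem~\ref{thm:layered}. We then compare with the generalized serial orderings. The structure theory that we need is collected in Appendix~\ref{app}.

\section{Main Results}

Passing from a symmetric Lie algebra of compact type to its dual does not change the action on $\mf p$, see~\cite[Ch.~V]{Helgason}. We may therefore assume that $\mf g$ is a real semisimple Lie algebra with Cartan involution $\theta$ and Cartan decomposition $\mf k\oplus\mf p$. The adjoint action of a compact semisimple Lie algebra $\mf k$ is the case $\mf p=\mathrm i\mf k$. We use the inner product $\langle x,y\rangle=-B(x,\theta y)$, where $B$ is the Killing form. Let $G=\operatorname{Int}(\mf g)$, and let $K\subseteq G$ be the connected subgroup belonging to $\mf k$. It is compact, acts isometrically and commutes with $\theta$.

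Fix a maximal Abelian subspace $\mf a\subseteq\mf p$. Let $A=\exp\mf a$, and let $M$ be the centralizer of $\mf a$ in $K$. Let $\Sigma$ be the set of restricted roots, with root spaces $\mf g_\alpha$, multiplicities $m_\alpha$ and coroots $\alpha^\vee\in\mf a$. A \emph{wall} is the kernel of a root, and $d$ denotes the number of walls. We label a wall by either of its two indivisible roots $\pm\beta$, and put
\[
\mf n_\beta=\mf g_\beta\oplus\mf g_{2\beta},\qquad
\iota=\tfrac1{\sqrt2}(1-\theta),\qquad
\mf p_\beta=\iota\,\mf n_\beta,\qquad
h_\beta=\beta^\vee/\|\beta^\vee\|.
\]
Then $\mf p=\mf a\oplus\mf o$, where $\mf o$ is the orthogonal sum of the $d$ spaces $\mf p_\beta$. The two components of $X\in\mf p$ are its \emph{diagonal} and \emph{off-diagonal parts}, and $\off(X)$ is the norm of the latter. We write $P_\beta$ for the orthogonal projection onto $\mf p_\beta$.

\subsection{Steps and Sweeps}\label{sec:steps}

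Let $K_\beta\subseteq K$ be the subgroup which fixes the wall $\ker\beta$ pointwise. The \emph{angle} $\varphi(k)\in[0,\pi]$ of $k\in K_\beta$ is defined by $\cos\varphi(k)=\langle kh_\beta,h_\beta\rangle$. In Example~\ref{ex:sym} a plane rotation by $\vartheta\in[-\pi/2,\pi/2]$ has angle $2|\vartheta|$. From now on we fix constants $\pi/2\le\varphi_0<\pi$ and $0\le q<1$.

\begin{definition}
A \emph{Jacobi step} at $\beta$ replaces $X\in\mf p$ by $k^{-1}X$, where
\[
k\in K_\beta,\qquad \varphi(k)\le\varphi_0,\qquad \|P_\beta k^{-1}X\|\le q\|P_\beta X\|.
\]
It is \emph{exact} if $P_\beta k^{-1}X=0$. An \emph{ordering} is a list $\beta_1,\dots,\beta_d$ of all walls. A \emph{sweep} consists of one step at each wall in this order, and the \emph{cyclic Jacobi method} repeats sweeps indefinitely.
\end{definition}

Exact steps with angle at most $\pi/2$ always exist. Indeed, let $v$ be the component of $X$ in $\R h_\beta\oplus\mf p_\beta$. If $v=0$, take $k=1$. Otherwise Lemma~\ref{lem:wall} provides $k$ with $kh_\beta=\pm v/\|v\|$, for either sign.

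\begin{remark}
In~\cite{KHH} the method is built from one-parameter subgroups, each of which annihilates one real coordinate. Suppose that $2\beta\notin\Sigma$, as is always the case for compact Lie algebras. Annihilate the coordinates of $P_\beta X$ in an orthonormal basis one after another, using the rotations of Lemma~\ref{lem:plane} with angles $\varphi_i\le\pi/2$. By that lemma their product $k$ is an exact step with $\cos\varphi(k)=\prod_i\cos\varphi_i\ge0$. So our results cover this version, provided that the rotations belonging to one root are consecutive.
\end{remark}

Following the idea of~\cite{HZ}, we describe a step by a linear operator. Since $K_\beta$ preserves the orthogonal complement of $\mf p_\beta$ in $\mf o$, each $k\in K_\beta$ defines an operator of norm at most one,
\[
R_\beta(k)=k^{-1}(1-P_\beta):\mf o\to\mf o .
\]

\begin{lemma}\label{lem:step}
Let $X'=k^{-1}X$ be a step at $\beta$. Write $X=D+x$ and $X'=D'+x'$ in $\mf a\oplus\mf o$, and put $p=P_\beta X$ and $p'=P_\beta X'$. Then
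\begin{gather*}
x'=R_\beta(k)x+p',\qquad \|x'\|^2=\|x\|^2-\|p\|^2+\|p'\|^2,\\
\|D'-D\|\le2\tan(\varphi_0/2)\,\|p\|.
\end{gather*}
\end{lemma}

\begin{proof}
The two identities follow from the invariant decomposition in Lemma~\ref{lem:wall}. Write $h=h_\beta$ and $\varphi=\varphi(k)$, and let $t=\langle X,h\rangle$ and $t'=\langle X',h\rangle$. Then $D'-D=(t'-t)h$ and
\begin{equation}\label{eq:rankone}
th+p=t'kh+kp'.
\end{equation}
Taking the inner product with $h+kh$ gives
\[
(1+\cos\varphi)(t'-t)=\langle p,kh\rangle-\langle p',k^{-1}h\rangle .
\]
As $p$ and $p'$ are orthogonal to $h$, the right-hand side has modulus at most $(\|p\|+\|p'\|)\sin\varphi\le2\|p\|\sin\varphi$.
\end{proof}

Now let $\beta_1,\dots,\beta_l$ be distinct walls, and let $k_j\in K_{\beta_j}$ be arbitrary. For $x\in\mf o$ put $x_0=x$ and $x_j=R_{\beta_j}(k_j)x_{j-1}$. We define the \emph{sweep operator} $T$ and the \emph{pivot map} $L$ by
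\[
Tx=x_l,\qquad Lx=\sum_{j=1}^lP_{\beta_j}x_{j-1}.
\]
Both are linear in $x$. The summands of $Lx$, which we call the pivots of $x$, are mutually orthogonal, so
\begin{equation}\label{eq:energy}
\|x\|^2=\|Tx\|^2+\|Lx\|^2 .
\end{equation}
An ordering is \emph{contracting} if $L$ is injective whenever all $\varphi(k_j)<\pi$.

\begin{proposition}\label{prop:contracting}
For a contracting ordering there is $\gamma<1$, depending only on $\mf g$, the ordering, $\varphi_0$ and $q$, such that every sweep $X\mapsto X'$ satisfies $\off(X')\le\gamma\off(X)$. For every starting point $X$, the iterates of the cyclic Jacobi method converge to a point of $\mf a\cap KX$, with error $O(\gamma^\nu)$ after $\nu$ sweeps.
\end{proposition}

\begin{proof}
The tuples $(k_j)$ with all angles at most $\varphi_0$ form a compact set. Hence there is $\sigma>0$ such that $\|Lx\|\ge\sigma\|x\|$ for all of them.

Consider a sweep, and form $L$ with the elements $k_j$ which it uses. Let $x$ be the initial off-diagonal part and $\tilde x_j$ the off-diagonal part after $j$ steps. Put $s^2=\sum_j\|P_{\beta_j}\tilde x_{j-1}\|^2$. By Lemma~\ref{lem:step},
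\[
\|\tilde x_j-x_j\|\le q\sum_{i\le j}\|P_{\beta_i}\tilde x_{i-1}\|\le q\sqrt d\,s .
\]
Therefore $\|Lx\|\le(1+dq)s$, and
\[
\off(X')^2\le\|x\|^2-(1-q^2)s^2\le\Big(1-\frac{(1-q^2)\sigma^2}{(1+dq)^2}\Big)\off(X)^2 .
\]
Thus the off-diagonal parts decay geometrically. By Lemma~\ref{lem:step} so do the increments of the diagonal parts. The limit lies in $KX$ because this orbit is compact.
\end{proof}

\subsection{Global Convergence}\label{sec:global}

A \emph{minimal gallery} is a sequence of open Weyl chambers $C_0,\dots,C_l$ such that $C_{j-1}$ and $C_j$ are separated by exactly one wall, and these $l$ walls are distinct. We label the $j$th wall by the indivisible root $\beta_j$ which is positive on $C_0,\dots,C_{j-1}$ and negative on $C_j,\dots,C_l$.

\begin{definition}
An ordering is \emph{convex} if it is the list of walls of a minimal gallery from a chamber $C_0$ to $C_d=-C_0$.
\end{definition}

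Convex orderings always exist, since a generic line segment from $C_0$ to $-C_0$ defines one. They correspond to the reduced words for the longest element of the Weyl group, see~\cite{Papi}.

Fix a minimal gallery, not necessarily of full length. Let $\mf n_j$ be the sum of the root spaces $\mf g_\alpha$ with $\alpha>0$ on $C_j$, and let $\mf u_j=\mf n_{j-1}\cap\mf n_j$. These are nilpotent subalgebras, and
\[
\mf n_{j-1}=\mf n_{\beta_j}\oplus\mf u_j,\qquad \mf n_j=\mf n_{-\beta_j}\oplus\mf u_j .
\]
The subgroups of $G$ belonging to $\mf n_j$, $\mf u_j$ and $\mf n_\beta$ are denoted by $N_j$, $U_j$ and $N_\beta$. For every $j$ the map $\iota:\mf n_j\to\mf o$ is an isometric isomorphism. The next lemma says that, if we change this identification along the gallery, then the sweep lifts to the algebras $\mf n_j$.

\begin{lemma}\label{lem:lift}
Let $k_j\in K_{\beta_j}$ be arbitrary, and let $x=\iota y_0$ with $y_0\in\mf n_0$. Define recursively
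\[
y_j=k_j^{-1}(y_{j-1}-e_j),
\]
where $e_j$ is the component of $y_{j-1}$ in $\mf n_{\beta_j}$. Then $y_j\in\mf n_j$ and $x_j=\iota y_j$, and the $j$th pivot of $x$ is $\iota e_j$.
\end{lemma}

\begin{proof}
Assume that $y_{j-1}\in\mf n_{j-1}$ and $x_{j-1}=\iota y_{j-1}$. Then $P_{\beta_j}x_{j-1}=\iota e_j$ and $y_{j-1}-e_j\in\mf u_j$. By Lemma~\ref{lem:adjacent} the group $K_{\beta_j}$ preserves $\mf u_j$, so $y_j\in\mf u_j\subseteq\mf n_j$. Finally $x_j=\iota y_j$, because $\iota$ commutes with $K$.
\end{proof}

The restriction of the angles enters through Lemma~\ref{lem:bruhat}. It says that each $k\in K_\beta$ with $\varphi(k)<\pi$ lies in $N_\beta M\,a(k)N_{-\beta}$ for some $a(k)\in A$. We multiply these factorizations along the gallery. This device is familiar from the product formula of Gindikin and Karpelevich and from coordinates on Schubert cells, see~\cite{Lu}.

\begin{lemma}\label{lem:factor}
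Let $k_j\in K_{\beta_j}$ with $\varphi(k_j)<\pi$. Then there are $u_j\in N_{\beta_j}$ such that, for $0\le j\le l$,
\[
k_1\cdots k_j=u_1\cdots u_j\,b_j,\qquad b_j\in M\,a(k_1)\cdots a(k_j)\,N_j .
\]
\end{lemma}

\begin{proof}
Put $b_0=1$. Assume that $b_{j-1}$ has been found, and write $\beta=\beta_j$. We have $N_{j-1}=N_\beta U_j$, and $MA$ normalizes $N_\beta$. Hence $b_{j-1}=nzw$ with $n\in N_\beta$, $z\in Ma(k_1)\cdots a(k_{j-1})$ and $w\in U_j$. Write $k_j=uz'\bar u$ with $u\in N_\beta$, $z'\in Ma(k_j)$ and $\bar u\in N_{-\beta}$. By Lemma~\ref{lem:adjacent} the element $w'=k_j^{-1}wk_j$ lies in $U_j$. Thus
\[
b_{j-1}k_j=nzk_jw'=(n\,zuz^{-1})\,(zz')\,(\bar uw').
\]
The first factor lies in $N_\beta$, and we call it $u_j$. The last one lies in $N_{-\beta}U_j=N_j$. So $b_j=zz'\bar uw'$ has the required form.
\end{proof}

We can now put the pivot map into triangular form.

\begin{proposition}\label{prop:pivot}
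Consider a minimal gallery and elements $k_j\in K_{\beta_j}$ with $\varphi(k_j)<\pi$. Then $L$ maps $\mf q=\mf p_{\beta_1}\oplus\dots\oplus\mf p_{\beta_l}$ bijectively onto itself. If $\Sigma$ is reduced, then
\begin{equation}\label{eq:det}
\big|\det L|_{\mf q}\big|=\prod_{i<j}\Big(\cos\frac{\varphi(k_i)}2\Big)^{m_{\beta_j}\beta_j(\beta_i^\vee)} .
\end{equation}
\end{proposition}

\begin{proof}
The space $\mf v=\bigoplus_j\mf n_{\beta_j}=\mf n_0\cap\theta\mf n_l$ is a subalgebra, and $\iota$ maps it isometrically onto $\mf q$. By Lemma~\ref{lem:lift} the restriction of $L$ corresponds to the map $\hat L:y_0\mapsto\sum_je_j$ on $\mf v$. Using Lemma~\ref{lem:factor} we define a linear map $S:\mf v\to\mf v$ by
\[
Sr=u_1\cdots u_{j-1}r\qquad\text{for }r\in\mf n_{\beta_j}.
\]
For $Z\in C_0$, the map $S-1$ sends each eigenspace of $\ad Z$ in $\mf v$ into the sum of those with larger eigenvalues. Hence $\det S=1$.

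Let $r\in\mf n_{\beta_j}$ and $y_0=Sr$. We show by induction that $e_i=0$ for $i<j$. If $e_1=\dots=e_{i-1}=0$ and $i\le j$, then
\begin{equation}\label{eq:yi}
y_{i-1}=(k_1\cdots k_{i-1})^{-1}y_0=b_{i-1}^{-1}\,u_i\cdots u_{j-1}r .
\end{equation}
Let $i<j$. The subalgebra $\mf u_i$ contains $\mf n_{\beta_{i+1}},\dots,\mf n_{\beta_j}$, and so it contains $u_{i+1}\cdots u_{j-1}r$. By Lemma~\ref{lem:adjacent} it is preserved by $u_i$ and by $b_{i-1}$. Hence $y_{i-1}\in\mf u_i$, that is, $e_i=0$.

For $i=j$, equation~\eqref{eq:yi} shows that $e_j$ is the component of $b_{j-1}^{-1}r$ in $\mf n_{\beta_j}$. Therefore $\hat LS$ is block triangular. Its $j$th diagonal block is the map induced by $b_{j-1}^{-1}$ on $\mf n_{j-1}/\mf u_j\cong\mf n_{\beta_j}$, which is invertible. This proves the first claim.

On this quotient $M$ acts isometrically and $N_{j-1}$ acts unipotently. If $\Sigma$ is reduced, then by Lemma~\ref{lem:bruhat} the element $a(k_i)^{-1}$ acts on it as the scalar $(\cos(\varphi(k_i)/2))^{\beta_j(\beta_i^\vee)}$. Taking the product over $i<j$ and over all blocks gives~\eqref{eq:det}.
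\end{proof}

This gives our first main result. Let $\rho=\frac12\sum m_\alpha\alpha$, where the sum runs over the roots which are positive on $C_0$.

\begin{theorem}[Global Convergence]\label{thm:global}
Every convex ordering is contracting. Hence each sweep reduces the off-diagonal norm by a fixed factor $\gamma<1$, and for every $X\in\mf p$ the cyclic Jacobi method converges to a point of $\mf a\cap KX$. If $\Sigma$ is reduced, then a sweep $X\mapsto X'$ of exact steps with angles $\varphi_1,\dots,\varphi_d$ satisfies
\begin{equation}\label{eq:rate}
\off(X')^2\le\Big(1-\prod_{i=1}^d\Big(\cos\frac{\varphi_i}2\Big)^{2(\rho(\beta_i^\vee)-m_{\beta_i})}\Big)\off(X)^2 ,
\end{equation}
and all exponents are non-negative.
\end{theorem}

\begin{proof}
For $l=d$ we have $\mf q=\mf o$, so the first two claims follow from Propositions~\ref{prop:pivot} and~\ref{prop:contracting}.

Let $\Sigma$ be reduced and fix $i$. Put $\tau_-=\sum_{j<i}m_{\beta_j}\beta_j$ and $\tau_+=\sum_{j>i}m_{\beta_j}\beta_j$. The difference $\tau_+-\tau_-$ is the sum of the roots of $\mf u_i$, counted with multiplicity. As $K_{\beta_i}$ preserves $\mf u_i$, this sum is invariant under the reflection in $\ker\beta_i$, and so it vanishes on $\beta_i^\vee$. Since $2\rho=\tau_-+m_{\beta_i}\beta_i+\tau_+$, the total exponent of the $i$th cosine in~\eqref{eq:det} is
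\[
\tau_+(\beta_i^\vee)=\rho(\beta_i^\vee)-m_{\beta_i}.
\]
By~\eqref{eq:energy} all singular values of $L$ are at most one. Thus $|\det L|\le1$ for all choices of angles, which forces the exponents to be non-negative. It also follows that $\|Lx\|\ge|\det L|\,\|x\|$. For exact steps the off-diagonal part of $X'$ is $Tx$, and~\eqref{eq:energy} gives~\eqref{eq:rate}.
\end{proof}

\begin{remark}
In Example~\ref{ex:sym} the root $\beta$ of the pair $i<j$ has $m_\beta=1$ and $\rho(\beta^\vee)=j-i$, which proves~\eqref{eq:matrix}. The orderings by rows and columns give the theorem of~\cite{FH} for symmetric matrices. For these two orderings the rate in~\cite{HZ} is better than ours.
\end{remark}

\subsection{Quadratic Convergence}\label{sec:quadratic}

Near a regular limit point all angles are small, and quadratic convergence holds for every ordering, see~\cite{KHH,Kl}. If the limit $H$ lies on some walls, then the angles at these walls need not be small, and such steps can refill annihilated entries to first order. We show that this does no harm if the ordering is convex and $H\in\overline{C_0}$.

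Let $\Pi_H$ be the orthogonal projection onto the commutant
\[
\{Y\in\mf p:[H,Y]=0\}=\mf a\oplus\bigoplus_{\beta(H)=0}\mf p_\beta .
\]
We use two facts from~\cite[Appendix~A]{MDES}: this commutant is the normal space of the orbit $KH$ at $H$, and every orbit meets $\overline{C_0}$ in exactly one point. As $KH$ is a compact submanifold, the first fact gives a constant $c_H$ with
\begin{equation}\label{eq:normal}
\|\Pi_H(Y-H)\|\le c_H\|Y-H\|^2\qquad(Y\in KH).
\end{equation}
Since $\|(1-\Pi_H)(Y-H)\|\le\off(Y)$, it follows that
\begin{equation}\label{eq:compare}
\off(Y)\le\|Y-H\|\le2\off(Y)\qquad\text{for $Y\in KH$ near $H$.}
\end{equation}

\begin{lemma}\label{lem:kill}
Consider a convex ordering and $H\in\overline{C_0}$. If all $k_j\in K_{\beta_j}$ fix $H$, then $Tx=0$ for every $x\in\mf o$ with $\Pi_Hx=0$.
\end{lemma}

\begin{proof}
Let $\mf u_H$ be the sum of the eigenspaces of $\ad H$ with positive eigenvalue. Since $H\in\overline{C_0}$, we have $\mf u_H\subseteq\mf n_0$, and $x=\iota y_0$ for some $y_0\in\mf u_H$. The space $\mf u_H$ is a sum of root spaces and is preserved by each $k_j$. Hence all elements $y_j$ of Lemma~\ref{lem:lift} lie in $\mf u_H$. But $y_d\in\mf n_d=\theta\mf n_0$, and $\mf n_0\cap\theta\mf n_0=0$. So $Tx=\iota y_d=0$.
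\end{proof}

By \emph{sorting} we mean applying an element of the normalizer of $\mf a$ in $K$ which moves the diagonal part into $\overline{C_0}$. This does not change the off-diagonal norm. In Example~\ref{ex:sym} it amounts to permuting the indices so that the diagonal is non-increasing.

\begin{theorem}[Quadratic Convergence]\label{thm:quadratic}
Consider a convex ordering with initial chamber $C_0$, and use exact steps.
\begin{enumerate}[(i)]
\item For every $H\in\overline{C_0}$ there are $c,\varepsilon_0>0$ such that each sweep $X\mapsto X'$ with $X\in KH$ and $\|X-H\|\le\varepsilon_0$ satisfies $\|X'-H\|\le c\|X-H\|^2$.
\item Let $X_0\in\mf p$ be arbitrary, and obtain $X_{\nu+1}$ from $X_\nu$ by a sweep followed by sorting. Then $X_\nu$ converges to the point $H$ of $KX_0\cap\overline{C_0}$, and $\|X_{\nu+1}-H\|=O(\|X_\nu-H\|^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put $\varepsilon=\|X-H\|$. All constants below depend only on $\mf g$, $H$ and $\varphi_0$. By Lemma~\ref{lem:step} all iterates in the sweep are within $O(\varepsilon)$ of $H$.

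We replace each $k_j$ by a nearby element $\tilde k_j\in K_{\beta_j}$ which fixes $H$. If $\beta_j(H)=0$, take $\tilde k_j=k_j$. Otherwise the number $t$ in~\eqref{eq:rankone} is bounded away from zero for small $\varepsilon$. As $p'=0$, that equation gives $|t'|\ge|t|$ and $|t'|\sin\varphi(k_j)=\|p\|\le\varepsilon$. Together with $\varphi(k_j)\le\varphi_0<\pi$ this implies $\varphi(k_j)=O(\varepsilon)$. By Lemma~\ref{lem:wall} the map $k\mapsto kh_{\beta_j}$ identifies $K_{\beta_j}/M$ with a sphere. Using a smooth local section we find $\tilde k_j\in M$ with $\|k_j-\tilde k_j\|=O(\varepsilon)$.

Let $\tilde T$ be the sweep operator of the $\tilde k_j$, so that $\|T-\tilde T\|=O(\varepsilon)$. The off-diagonal part $x$ of $X$ satisfies $\|x\|\le\varepsilon$, and $\|\Pi_Hx\|=O(\varepsilon^2)$ by~\eqref{eq:normal}. Lemma~\ref{lem:kill} gives $\tilde Tx=\tilde T\Pi_Hx$. Hence
\[
\off(X')=\|Tx\|\le\|(T-\tilde T)x\|+\|\Pi_Hx\|=O(\varepsilon^2),
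\]
and~\eqref{eq:compare} concludes the proof of (i).

(ii) Theorem~\ref{thm:global} applies to each sweep separately, so $\off(X_\nu)\to0$. Every accumulation point of $X_\nu$ therefore lies in $KX_0\cap\overline{C_0}=\{H\}$, and $X_\nu\to H$ by compactness. For large $\nu$, part (i) gives $\off(X_{\nu+1})\le c\|X_\nu-H\|^2$. Now apply~\eqref{eq:compare} again.
\end{proof}

\begin{remark}
For the serial methods on Hermitian matrices, part (i) is proved with sharp constants in~\cite{Hari}. Local quadratic convergence at non-regular points of $\mf p$ is proved in~\cite{KlThesis} for special sweeps of a variant which sorts in every step. Our global results do not cover that variant, as its angles can approach $\pi$.
\end{remark}

\section{Convergent Orderings}\label{sec:orderings}

We first write down convex orderings for the remaining classical root systems.

\begin{example}[Types $B$, $C$, $BC$ and $D$]
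Let $\lambda_1,\dots,\lambda_n$ be the standard coordinates on $\mf a$. Start at a point with $\lambda_1>\dots>\lambda_n>0$, and move the coordinates to their negatives, one after another. For $i=1,\dots,n$ this crosses the kernels of
\[
\lambda_i-\lambda_{i+1},\ \dots,\ \lambda_i-\lambda_n,\quad \lambda_i,\quad \lambda_i+\lambda_n,\ \dots,\ \lambda_i+\lambda_{i+1},
\]
where $\lambda_i$ is omitted in type $D$. So this ordering is convex. Consider for instance the Autonne--Takagi factorization of a complex symmetric matrix $X$. The three kinds of steps are unitary congruences which annihilate $\operatorname{Re}X_{ij}$, $\operatorname{Im}X_{ii}$ and $\operatorname{Im}X_{ij}$ respectively.
\end{example}

Proposition~\ref{prop:pivot} holds for galleries of any length. This allows us to combine several galleries, which need not fit together.

\begin{definition}
An ordering is \emph{layered} if it can be cut into consecutive layers with the following two properties. Each layer is the list of walls of a minimal gallery. For each $i$ there is a subspace $\mf a_i\subseteq\mf a$ such that the first $i$ layers consist exactly of the walls containing $\mf a_i$.
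\end{definition}

The convex orderings are the layered orderings with one layer.

\begin{theorem}[Layered Orderings]\label{thm:layered}
Layered orderings and their reverses are contracting. Hence the cyclic Jacobi method converges globally for all of them.
\end{theorem}

\begin{proof}
Let all angles be less than $\pi$, and let $Lx=0$. Let $Q_i$ be the sum of the $P_\beta$ over the first $i$ layers, with $Q_0=0$. On $\mf o$ this is the orthogonal projection onto the commutant of $\mf a_i$. If $\beta$ belongs to the first $i$ layers, then $K_\beta$ fixes $\mf a_i$, and so $R_\beta(k)$ commutes with $Q_i$. Hence the pivots of $Q_ix$ in these layers are those of $x$, and they vanish.

We show by induction that $Q_ix=0$. Assume that $Q_{i-1}x=0$, and let $x'$ be the image of $Q_ix$ under the operators of the first $i-1$ layers. Then $Q_ix'=x'$ and $Q_{i-1}x'=0$, so $x'$ lies in the sum of the $\mf p_\beta$ of layer $i$. Its pivots in that layer vanish, and Proposition~\ref{prop:pivot} gives $x'=0$. By~\eqref{eq:energy} we have $\|Q_ix\|=\|x'\|=0$. For the last layer this says $x=0$.

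By~\eqref{eq:energy}, the map $L$ is injective if and only if $\|T\|<1$. Moreover $R_\beta(k)^*=R_\beta(k^{-1})$ and $\varphi(k^{-1})=\varphi(k)$. Thus the sweep operators of the reversed ordering are the adjoints of those of the given one, and they have the same norms.
\end{proof}

Let us return to Example~\ref{ex:sym}. A \emph{serial ordering with permutations} processes the columns $2,\dots,n$ of the upper triangle in turn, in any order within each column. It is layered: column $j$ is the gallery in which $j$ moves past $1,\dots,j-1$, arranged in the prescribed order. The \emph{generalized serial orderings} of~\cite{HB} arise from these by relabeling the indices, reversal, cyclic shifts, and exchanges of consecutive disjoint pairs. The last two operations are known to preserve convergence~\cite{SS}, so Theorem~\ref{thm:layered} recovers convergence for this class. The following shows that it gives more.

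\begin{proposition}
For every $n\ge6$ there is a sorting network which is not a generalized serial ordering.
\end{proposition}

\begin{proof}
Let $I$ be a set of six indices. For $i\in I$, list the other elements of $I$ in the order in which they are paired with $i$, and regard this list as cyclic. In a serial ordering with permutations, the two largest elements of $I$ are neighbors in the lists of the other four. The existence of a pair of neighbors common to four lists is preserved by the four operations above.

For $I=\{1,\dots,6\}$ consider the sequence
\[
45,\ 35,\ 25,\ 23,\ 15,\ 46,\ 26,\ 24,\ 36,\ 16,\ 13,\ 56,\ 14,\ 34,\ 12 .
\]
It transforms $123456$ into $654321$ by exchanges of neighbors, and it can be continued to a sorting network on $n$ indices. Its cyclic lists are
\[
\begin{array}{lll}
1:\ (5,6,3,4,2),&\quad 2:\ (5,3,6,4,1),&\quad 3:\ (5,2,6,1,4),\\
4:\ (5,6,2,1,3),&\quad 5:\ (4,3,2,1,6),&\quad 6:\ (4,2,3,1,5).
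\end{array}
\]
Any two indices are neighbors in exactly two of them.
\end{proof}

\appendix

\section{Stabilizers of Walls}\label{app}

We collect the standard facts used above; see~\cite[Ch.~VI, VII]{Knapp} for background. Let $\beta$ be an indivisible root, and let $G_\beta\subseteq G$ be the pointwise stabilizer of $\ker\beta$. It contains $K_\beta$, $MA$ and $N_{\pm\beta}$. There is an element $s_\beta\in K_\beta$ with $s_\beta h_\beta=-h_\beta$.

\begin{lemma}\label{lem:wall}
The group $K_\beta$ preserves each summand of the orthogonal decomposition
\[
\mf p=\ker\beta\oplus(\R h_\beta\oplus\mf p_\beta)\oplus(\mf o\cap\mf p_\beta^\perp).
\]
It acts transitively on the unit sphere of the second summand, and the stabilizer of $h_\beta$ is $M$.
\end{lemma}

\begin{proof}
The first two summands form the commutant of $\ker\beta$ in $\mf p$, which gives the invariance. Every element of the commutant of a subset of $\mf a$ can be moved into $\mf a$ by the stabilizer of that subset, see~\cite[Appendix~A.3]{MDES}. So every unit vector of the second summand can be moved to $\pm h_\beta$, and $s_\beta$ exchanges the two signs. Finally, an element of $K_\beta$ fixes $h_\beta$ if and only if it fixes $\mf a$.
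\end{proof}

\begin{lemma}\label{lem:adjacent}
For a minimal gallery, the subalgebra $\mf u_j$ is preserved by $G_{\beta_j}$ and by $MAN_{j-1}$. Moreover $N_{j-1}=N_{\beta_j}U_j$ and $N_j=N_{-\beta_j}U_j$.
\end{lemma}

\begin{proof}
Choose $Z$ in the relative interior of the common facet of $C_{j-1}$ and $C_j$. Then $\mf u_j$ is the sum of the eigenspaces of $\ad Z$ with positive eigenvalue, and $G_{\beta_j}$ fixes $Z$. So $G_{\beta_j}$ preserves $\mf u_j$. In particular $\mf u_j$ is an ideal in $\mf n_{j-1}$ and in $\mf n_j$, which gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:plane}
Assume that $2\beta\notin\Sigma$. Let $0\ne E\in\mf g_\beta$ and $\Omega=E+\theta E$. Then the group $\exp(\R\ad\Omega)\subseteq K_\beta$ rotates the plane spanned by $h_\beta$ and $\iota E$, and fixes the vectors of $\mf p_\beta$ orthogonal to $\iota E$.
\end{lemma}

\begin{proof}
For $Z\in\mf a$ we have $[\Omega,Z]=-\sqrt2\,\beta(Z)\,\iota E$. For $E'\in\mf g_\beta$ we have $[E,E']=0$. Hence $[\Omega,\iota E']$ lies in $\mf p$ and commutes with $\mf a$, so it lies in $\mf a$. As $\ad\Omega$ is skew-symmetric, $\langle[\Omega,\iota E'],Z\rangle=\sqrt2\,\beta(Z)\langle E,E'\rangle$.
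\end{proof}

\begin{lemma}\label{lem:bruhat}
Let $k\in K_\beta$ with $\varphi(k)<\pi$. Then $k\in N_\beta M\,a(k)N_{-\beta}$ for some $a(k)\in A$. If $2\beta\notin\Sigma$, one can take
\[
a(k)=\exp\big(-\log\cos(\varphi(k)/2)\;\beta^\vee\big).
\]
\end{lemma}

\begin{proof}
The group $G_\beta$ is reductive~\cite[Prop.~7.25]{Knapp}, and its Weyl group has order two. With $P=MAN_{-\beta}$, its Bruhat decomposition~\cite[Thm.~7.40]{Knapp} reads $G_\beta=P\cup N_{-\beta}s_\beta P$. Multiplying by $s_\beta^{-1}$ we get $G_\beta=s_\beta^{-1}P\cup N_\beta P$. If $k\in s_\beta^{-1}P$, then $s_\beta k\in P\cap K=M$, and so $\varphi(k)=\pi$. This proves the first claim.

Let $2\beta\notin\Sigma$. If $E\in\mf g_\beta$ is normalized by $[E,-\theta E]=\beta^\vee$, then $(\beta^\vee,E,-\theta E)$ is an $\mf{sl}_2$-triple and defines a homomorphism $\operatorname{SL}(2,\R)\to G$. The element $\exp(s\ad\Omega)$ is the image of the rotation matrix below, and it turns $h_\beta$ by the angle $2s$. By Lemmas~\ref{lem:wall} and~\ref{lem:plane} we can choose $E$ such that $k\in\exp(s\ad\Omega)M$ with $s=\varphi(k)/2$. The second claim now follows from
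\[
\begin{pmatrix}\cos s&\sin s\\-\sin s&\cos s\end{pmatrix}
=\begin{pmatrix}1&\tan s\\0&1\end{pmatrix}
\begin{pmatrix}1/\cos s&0\\0&\cos s\end{pmatrix}
\begin{pmatrix}1&0\\-\tan s&1\end{pmatrix},
\]
since $M$ centralizes $A$ and normalizes $N_{-\beta}$.
\end{proof}

\end{document}
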